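\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\sect}[1]{\vskip.3in\noindent{\bf #1}\par\nobreak\vskip.1in}
\newcommand{\F}{{\cal F}}

\begin{document}

\centerline{\large\bf Soft Gluons and the Light-Front Confining Potential}
\vskip.4in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf Abstract}
\vskip.1in

The second-order similarity Hamiltonian of light-front QCD contains a logarithmic confining potential, whose survival has rested on the assumption that low-energy gluons are massive or otherwise blocked. We drop this assumption and bound the energy of widely separated quarks nonperturbatively, with massless soft gluons and all second-order interactions. With any fixed limit on the number of gluons, the logarithm survives with its coefficient unchanged, at every coupling. With no limit, the coefficient is strictly reduced at every coupling. At weak coupling it falls from order $\alpha$ to at most order $\alpha^2$, up to powers of $\ln\alpha$. The same results hold for baryons and for the infrared-divergent energy of an isolated quark.

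\sect{1. Introduction}

The question whether an effective light-front Hamiltonian confines can be asked at three levels, and it helps to keep them apart.

At the first level one examines matrix elements. Perry [1] found that the similarity renormalization group [2] produces, in second order, a quark-antiquark potential that grows logarithmically with distance. He also found that the infrared divergences cancel in color singlets. This potential has been applied to heavy quarkonia [3]. Recently Serafin, Gustin and Love [4] computed the second-order Hamiltonian in all Fock sectors and showed that its infrared divergence is proportional to the total color Casimir operator.

At the second level one allows the quarks to emit a limited number of low-energy gluons. In QED, the exchange of low-energy photons removes the analogous potential. Wilson and Robertson [5] identified the absence of this cancellation in QCD as the crucial issue. They assumed that, at the physical coupling, the $q\bar qg$ states lie high enough to prevent it. Perry [1,6] suggested that the required gap comes from the confining interactions of the gluon itself. Later calculations represent the gap by a gluon mass ansatz [7,8]; see also Ref.~[9], which examines the small-$x$ singularities of components containing gluons.

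At the third level there is no limit on the number of gluons. To our knowledge the large-distance energy has not been controlled at either the second or the third level without assuming a gap.

We shall do this here, and shall find that the two levels give different answers. Let $L$ be the logarithm of the separation. A bounded number of soft gluons can lower the energy only by an amount of order $\sqrt L$, so confinement holds in every such truncation without a gluon mass. But the anticipated gap is absent, and a number of gluons proportional to $L$ lowers the energy in proportion to $L$. At weak coupling these gluons remove all but a vanishing fraction of the potential. For fixed $L$, a cancellation at order $\alpha$ is just second-order perturbation theory. Our bounds are uniform in $L$, so they cover the region $\alpha L\gg1$, where the confining interactions were expected to stop the cancellation.

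Our trial states are built by letting each gluon couple to the total charge of the harder partons near it. This idea comes from the theory of infrared coherent states [10] and from soft-gluon wave functions at high energy [11]. The cancellation of soft insertions by color conservation is also standard. What we add are estimates that hold uniformly over arbitrarily many momentum scales, and their consequences for confinement.

We begin by specifying the Hamiltonian and stating the results. We then reduce the Hamiltonian to a simple form with a controlled remainder, and use this form first for a lower bound and then for an upper bound.

\sect{2. Generalities}

We use the gauge $A^+=0$ and massless gluons. As in Ref.~[1], every line, including the instantaneous ones, satisfies $k^+>\epsilon$. Units are chosen so that the similarity cutoff $\lambda^2/P^+$ and the scale $P^+$ equal one. We write
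\[
d^3k=dk^+d^2k_\perp,\qquad k\cdot x=k^+x^--k_\perp\cdot x_\perp,\qquad
\gamma^2={\alpha\over\pi^2}={g^2\over4\pi^3},
\]
and normalize creation operators to $\delta^3(k-k')$. The free energy of a parton is $\omega(k)=(k_\perp^2+m_q^2)/k^+$, with no mass for a gluon. Distances and momenta are measured by
\[
\|x\|=|x^-|+x_\perp^2,\qquad \|q\|=|q^+|+q_\perp^2 .
\]
Note that $\|x+y\|\le2(\|x\|+\|y\|)$.

The canonical Hamiltonian is $H_0+V_1+V_2$ [4,12]. The vertex in $V_1$ for a parton $p$ to become $p'=p-q$ by emitting a gluon of color $a$ and Cartesian polarization $l$ is
\be
\Gamma^{al}={\gamma\,T^a\over\sqrt{q^+}}\Bigl(J{q_\perp^l\over q^+}-Y^l\Bigr).
\label{vertex}
\ee
For a quark or antiquark,
\be
J=1,\qquad
Y^l={(\sigma_\perp\cdot p'_\perp-im_q)\sigma^l\over2p'^+}
+{\sigma^l(\sigma_\perp\cdot p_\perp+im_q)\over2p^+}.
\label{Yq}
\ee
For a gluon, put $v=p_\perp/p^+$, $v'=p'_\perp/p'^+$ and $\xi=(p^+/p'^+)^{1/2}$. Then $J=(\xi+\xi^{-1})/2$ and
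\be
Y^l_{i'i}=\tfrac12(\xi v+\xi^{-1}v')^l\delta_{i'i}
-\xi(v-v')^{i'}\delta_{il}+\xi^{-1}(v-v')^i\delta_{i'l}.
\label{Yg}
\ee
By Bose symmetry either daughter gluon may be called $q$.

In $V_2$, instantaneous gluon exchange has the kernel $\gamma^2\,T_1\cdot T_2\,J_1J_2/(q^+)^2$. In its crossed forms, a pair of gluons that are both incoming or both outgoing has $J=(\xi-\xi^{-1})/2$. The four-gluon contact term is bounded by a constant times $\gamma^2(k_1^+k_2^+k_3^+k_4^+)^{-1/2}$. Instantaneous exchange of a quark $q$, with external gluons $k$ and $k'$, is bounded by a constant times $\gamma^2|q^+|^{-1}(k^+k'^+)^{-1/2}$.

For the similarity transformation we take the flow $dH/dt=[[H_0,H],H]$ of Refs.~[4,8], stopped at $t=1$. Define
\begin{gather}
f(x)=e^{-x^2},\qquad K(x,y)=(x+y)\,G(x,y),\nonumber\\
G(x,y)=\int_0^1dt\,e^{-(1-t)(x-y)^2-t(x^2+y^2)} .
\end{gather}
Through second order, the matrix elements between free states $I$ and $F$ are
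\begin{align}
H_{FI}={}&(H_0+\Sigma)_{FI}+f(E_F-E_I)(V_1+V_2)_{FI}\nonumber\\
&-\sum_{\rm trees}K(E-E_F,E-E_I)\,\Gamma\,\Gamma' .
\label{H}
\end{align}
The sum is over pairs of vertices joined by one line, and $E$ is the intermediate energy. {\it Throughout, $H$ means (\ref{H}), with no term omitted.} The function $K$ is symmetric, obeys $K(-x,-y)=-K(x,y)$, and is bounded together with its gradient. Also
\be
0\le G\le\min\{1,(x^2+y^2)^{-1}\},\qquad f(x-y)=f(x)f(y)+2xy\,G .
\label{G}
\ee

The self-energy $\Sigma$ is the coupling-coherent one [1,8]. It is the sum of $|\Gamma|^2f(\Delta)^2/\Delta$ over two-parton states, where $\Delta$ is the energy change. In terms of the momentum fraction $z$,
\[
\Sigma(p)=\pi\gamma^2\int_{\epsilon/p^+}^{1-\epsilon/p^+}dz\int_{\Delta_0}^\infty d\Delta\,f(\Delta)^2\,{\cal P}(z,\Delta).
\]
For a quark, $\Delta_0=zm_q^2/[(1-z)p^+]$ and
${\cal P}=(C_F/2z)[1+(1-z)^2-2(1-z)\Delta_0/\Delta]$.
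For the gluon loop, $\Delta_0=0$ and
${\cal P}=(C_A/2)[z(1-z)+z/(1-z)+(1-z)/z]$.
For a quark loop ${\cal P}$ is bounded. Hence, for all gluons and for quarks with $p^+$ in a compact subset of $(0,\infty)$,
\be
\Sigma(p)=\kappa\,T^2\ln{p^+\over\epsilon}+O(\gamma^2),\qquad
\kappa=\pi\gamma^2\int_0^\infty f^2={\alpha\over\sqrt{8\pi}} .
\label{self}
\ee
Here $T^2$ is $C_F=4/3$ or $C_A=3$.

Next we describe the states. There are $r$ {\it sources} of distinct flavors: a quark and an antiquark ($r=2$), three quarks ($r=3$), or one quark ($r=1$). Source $j$ has the normalized wave function $\chi_j(p)e^{ip\cdot X_j}$. Here $\chi_j$ is a fixed smooth spinor function with compact support in $p^+>0$. For $r=2,3$ we assume
\[
R\le\|X_j-X_{j'}\|\le C_0R\quad(j\ne j'),\qquad \epsilon\le1/R,
\]
with $C_0$ fixed. For $r=1$ we put $R=1/\epsilon$. In all cases $L=\ln R\ge1$, and $E_0$ denotes the mean free energy of the sources.

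Let $s_0$ be one tenth of the least $p^+$ in the packets, and let $s_n=s_0e^{-n}$. For convenience we take $\epsilon=s_{n_*}$ with $n_*$ an integer. {\it Shell} $n$ is the region $s_n<k^+\le s_{n-1}$. A gluon in shell $n$ has {\it level} $n$, and the sources have level 0.

Given $\ell\ge2$, let $\F$ be the space of states containing the sources, in their packets and with any colors, and any number of gluons with
\be
\epsilon<k^+\le s_0,\qquad \omega(k)\le\ell .
\label{soft}
\ee
The gluon wave functions are otherwise arbitrary. A normalized state of $\F$ is {\it admissible} if it is a color singlet ($r=2,3$) or triplet ($r=1$). An admissible state with no gluons has energy $E_0+r\kappa C_FL$, up to a bounded term. For $r=2$ this is Perry's potential.

Below, $C$ and $c$ denote positive constants that may change from line to line. They may depend on the packets, on the quark masses and flavors, and on $C_0$. They never depend on $R$ or $\epsilon$. They depend on $\alpha$, $\ell$ and $M$ only in Theorem 1 and its proof.

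\vskip.1in\noindent
{\bf Theorem 1.} {\it Fix $\alpha>0$, $\ell\ge2$ and $M\ge0$. Let ${\cal E}_M$ be the infimum of $\langle H\rangle-E_0$ over admissible states with at most $M$ gluons. Then}
\be
r\kappa C_FL-C\sqrt L\;\le\;{\cal E}_M\;\le\;r\kappa C_FL+C .
\ee

\noindent
{\bf Theorem 2.} {\it (a) For every $\alpha>0$, with $\ell=2$, there is an admissible state with
\be
\langle H\rangle-E_0\le\Bigl(1-{c\over1+\alpha}\Bigr)r\kappa C_FL+C(1+\alpha).
\ee
(b) There are constants $\alpha_0>0$ and $b$, independent of $R$ and $\epsilon$, such that for $\alpha\le\alpha_0$ and $\ell=\ln(1/\alpha)$ there is an admissible state with}
\be
\bigl|\langle H\rangle-E_0\bigr|\le C\ln^b(1/\alpha)\,(\alpha+\alpha^2L).
\ee

To keep track of powers of $\ell$, we write $A\lesssim B$ or $A=O(B)$ when $|A|\le C\ell^bB$ for some absolute exponent $b$.

\sect{3. A Soft-Gluon Form of the Hamiltonian}

The number of levels is unbounded, so an interaction cannot be neglected merely because it is small for each choice of levels. We must isolate every term that couples widely different levels.

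Let $\tau_q=e^{iq\cdot x}$ be the momentum shift $(\tau_q\psi)(p)=\psi(p+q)$. Let $P_n$ project on the one-particle states of $\F$ with level less than $n$. The color density of these partons is
\be
\rho_n^a(q)=\sum_{{\rm partons}\ i}T^a_i\,(P_n\tau_qP_n)_i .
\ee
With $w(q)=f(\omega(q))^2/(q^+)^2$ and $h(q)=f(\omega(q))\,q_\perp/(q^+)^{3/2}$, define
\begin{align}
U_n&=\gamma^2\int_{{\rm shell}\ n}d^3q\;w(q)
\Bigl[:\!\rho_n^a(q)^\dagger\rho_n^a(q)\!:+\sum_iT_i^2(P_n)_i\Bigr],\label{Un}\\
V&=\gamma\sum_n\int_{{\rm shell}\ n}d^3k\;h^l(k)\,a^{al\dagger}(k)\,\rho_n^a(k)+{\rm h.c.},
\end{align}
and $U=\sum_nU_n$. The sums run over $1\le n\le n_*$. Since $d^3q=\pi q^+dq^+d\omega$ after the angular integration, $\gamma^2\int_{{\rm shell}\ n}w=\kappa$.

A {\it piece} of a normal-ordered operator is the part in which every leg has a specified level. Its {\it spread} is the largest difference of these levels. Its {\it size} is the norm of the integral operator, between few-particle $L^2$ spaces, whose kernel is the modulus of the kernel of the piece.

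\vskip.1in\noindent
{\bf Proposition 1.} {\it As a quadratic form on $\F$,
\be
H=H_0+U+V+W+{\cal R}.
\label{split}
\ee
A piece of ${\cal R}$ with spread $\delta n$ has size $O(\gamma e^{-c\,\delta n})$ if it has three legs, and $O(\gamma^2e^{-c\,\delta n})$ if it has two or four. The operator $W$ is a sum of terms
\be
\int_{k^+>k'^+} d^3k\,d^3k'\,B^a(k,k'):\!a^\#(k)\,a^\#(k')\!:\rho^a_n(\pm k\pm k'),
\label{W}
\ee
where $k,k'$ have levels $n\le n'$, and each $a^\#$ creates (upper sign) or destroys (lower sign) a gluon. The kernel $B$ has size $O(\gamma^2e^{-(n'-n)/2})$. If both gluons are created or both destroyed, then also}
\be
|B|\lesssim\gamma^2e^{-(n'-n)/2}/(s_ns_{n'}).
\label{Bpoint}
\ee

\noindent
{\it Proof.} Suppose that $\omega(p),\omega(p')\lesssim1$ and that $p^+/p'^+$ is bounded. Put $d=\omega(p)-\omega(p')$. Equations (\ref{Yq}) and (\ref{Yg}) give
\begin{gather}
J-1\lesssim(q^+/p^+)^2,\qquad Y\lesssim(p^+)^{-1/2},\qquad d\lesssim(\|q\|/p^+)^{1/2},\label{eik}\\
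q_\perp\cdot Y=\tfrac12Jd+O(q^+/p^+).\label{ward}
\end{gather}
To check (\ref{ward}), note that $q_\perp\cdot Y-Jd/2$ is a quadratic form in $p_\perp,p'_\perp,m_q$. Its coefficients are smooth and homogeneous of degree $-1$ in $p^+,p'^+$. It vanishes at $p^+=p'^+$, where both vertices give $q_\perp\cdot Y=(p_\perp^2-p_\perp'^2)/2p^+$.

If also $\omega(q)\lesssim1$, the vertex and its energy change are
\be
\Gamma={\gamma T\over q^+}\Bigl[{q_\perp\over\sqrt{q^+}}+O\bigl(\sqrt{q^+/p^+}\bigr)\Bigr],\qquad
\Delta=\omega(q)+O\bigl(\sqrt{q^+/p^+}\bigr).
\label{softvertex}
\ee
Differentiating the explicit formulas gives one more property. If the momenta are displaced by amounts with $\|\delta k\|\lesssim\zeta q^+$, and the plus components change by bounded factors, then $q^+\Gamma/\gamma$ and $\Delta$ change by $O(\zeta^{1/2})$.

We convert pointwise bounds to sizes by the Schur test. The two hardest legs of a term lie on opposite sides, one incoming and one outgoing, and the momenta of level $n$ fill a volume $O(s_n^2)$. So a kernel bounded by $A/\prod s_n$, with the product taken over the remaining legs, has size $O(A)$.

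\vskip.05in
{\it Two and three legs.} By (\ref{self}), $\Sigma$ is the sum over $n$ of the second term in (\ref{Un}), plus a one-body term of size $O(\gamma^2)$. By (\ref{softvertex}), the three-leg part of $H$ is $V$, plus pieces of size $O(\gamma e^{-\delta n/2})$.

\vskip.05in
{\it Four legs: singular exchanges.} Order the external legs so that $k_1^+\ge k_2^+\ge k_3^+\ge k_4^+$. Let $m,n,n'$ be the levels of $k_1,k_3,k_4$. Momentum conservation gives $k_2^+\ge k_1^+/3$. An internal quark line has plus momentum at least $9s_0$. Thus an internal line can have $q^+\le s\equiv s_{n'}$ only if it is a gluon exchanged between two partons. We call such an exchange {\it singular}. It requires $n'-n\le1$ and $q_\perp^2\lesssim s$.

Write $\omega=\omega(q)$, $x=\omega-d_1$ and $y=\omega-d_2$, where the subscripts now refer to the two partons. By (\ref{eik}) and (\ref{ward}),
\[
q^+\Bigl(J_1{q_\perp\over q^+}-Y_1\Bigr)\cdot\Bigl(J_2{q_\perp\over q^+}-Y_2^\dagger\Bigr)
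=J_1J_2\,{x+y\over2}+O(q^+/s).
\]
Adding the generated and instantaneous exchanges and using (\ref{G}), we obtain
\be
{\gamma^2\,T_1\cdot T_2\over(q^+)^2}
\Bigl\{J_1J_2\bigl[f(x)f(y)-\tfrac12(x-y)^2G\bigr]+O\bigl(|K|\,q^+/s\bigr)\Bigr\}.
\label{exch}
\ee
We have $d_i\lesssim1$ and $d_i^2\lesssim(1+\omega)q^+/s$. Consequently $G\lesssim(1+\omega)^{-2}$, $K\lesssim(1+\omega)^{-1}$, and $f(x)f(y)-f(\omega)^2\lesssim(|d_1|+|d_2|)(1+\omega)^{-2}$. Therefore (\ref{exch}) equals $\gamma^2\,T_1\cdot T_2\,(w+\delta w)$, where
\be
\delta w\lesssim{(sq^+)^{-1/2}\over q^++q_\perp^2}.
\label{dw}
\ee
The condition $q^+\le s$ says that $q$ lies in a shell softer than all four legs. So the terms containing $w$ add up to exactly the two-body part of $U$.

The integral of the right side of (\ref{dw}) over $q^+<\eta s$ and $q_\perp^2\lesssim s$ is $O(\eta^{1/3})$ for $\eta\le1$. By Young's inequality, $\delta w$ has size $O(1)$.

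Suppose that parton 1 is much harder than parton 2, and put $\zeta=e^{-(n-m)}$. Define $\delta w_\infty$ by setting $J_1=1$ and $Y_1=d_1=0$ in the exchange. It is independent of the momentum, spin and type of parton 1, and it also obeys (\ref{dw}). Equations (\ref{H}) and (\ref{eik}) give directly
\[
\delta w-\delta w_\infty\lesssim\zeta^{1/2}(1+\omega)/(q^+)^2\lesssim\zeta^{1/2}s/(q^+)^3 .
\]
Use this for $q^+>\eta s$ and (\ref{dw}) for $q^+<\eta s$. The size of $\delta w-\delta w_\infty$ is then $O(\eta^{1/3}+\zeta^{1/2}\eta^{-2})$, which is $O(\zeta^{1/15})$ for $\eta=\zeta^{1/5}$.

\vskip.05in
{\it Four legs: the other diagrams.} Those with four source legs have size $O(\gamma^2)$ and go into ${\cal R}$. In the rest, $k_3$ and $k_4$ are gluons. In each tree $k_4$ shares a vertex with another leg $k_i$. The internal line has plus momentum comparable to $k_i^+$, and hence energy $O(1)$. It follows from (\ref{softvertex}) that each generated diagram is $O({\cal N})$, where
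\[
{\cal N}=\gamma^2/(k_3^+k_4^+).
\]
Instantaneous gluon exchange between the pairs $(1,2)$ and $(3,4)$ is $O({\cal N}\sqrt{k_4^+/k_3^+})$. All other terms of $V_2$ are $O({\cal N}\sqrt{k_3^+k_4^+}/k_1^+)$. We need two refinements of these bounds.

First let $n'-n$ be large. Take $k_4$ outgoing, the other case being the adjoint. It is emitted from one of the legs of a three-leg vertex $\Gamma$, whose energy change we call $D$. Put $\omega_4=\omega(k_4)$. By (\ref{softvertex}) and the property stated after it, we may neglect the recoil due to $k_4$, with an error $O({\cal N}e^{-(n'-n)/2})$. Emission from an outgoing leg then carries the factor $K(D,-\omega_4)$. Emission from an incoming leg carries $K(\omega_4,-D)=-K(D,-\omega_4)$. The sum of the three diagrams is proportional to
\[
\sum_{\rm out}T^a\,\Gamma-\Gamma\sum_{\rm in}T^a ,
\]
which vanishes by color conservation. The complete kernel is therefore
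\be
O({\cal N}e^{-(n'-n)/2}).
\label{first}
\ee

Second let $n-m$ be large, so that $k_1$ and $k_2$ form a single hard line. We may replace the vertices on this line by their limits in (\ref{eik}) and (\ref{softvertex}), with an error $O({\cal N}e^{-(n-m)/2})$. Diagrams with one attachment to the hard line become linear in its color generator and otherwise independent of it. There are also two diagrams in which both soft gluons attach to it. Let $x_3$ and $x_4$ be the energy changes at their vertices. Apart from a common factor, these diagrams give
\[
T^{a'}T^aK(x_3,-x_4)+T^aT^{a'}K(x_4,-x_3)=[T^{a'},T^a]\,K(x_3,-x_4),
\]
which is again linear in the generator.

Thus, including $\delta w_\infty$, the limiting kernel has the form $T^aB^a(k_3,k_4)$. This defines $B$. The estimates for gluons hold for an arbitrarily hard line, so $B$ inherits (\ref{first}) and, in its singular part, (\ref{dw}). There is no singular part when both gluons are created or both destroyed. This proves the bounds on $B$.

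After $U$ and $W$ are subtracted, a four-leg piece has size both $O(\gamma^2e^{-(n'-n)/2})$ and $O(\gamma^2e^{-(n-m)/15})$. (When either difference of levels is bounded, the corresponding statement is just the unrefined estimate.) The geometric mean of the two bounds is $O(\gamma^2e^{-c(n'-m)})$. $\Box$

\sect{4. Confinement with a Limited Number of Gluons}

We now prove the lower bound of Theorem 1. The upper bound is the energy of the state without gluons, which is a special case of Proposition 2 below.

Let $\Psi$ be normalized, with at most $M$ gluons. Let $\nu_n$ be the mean number of partons of level $n$, so that $\sum\nu_n\le M+r$. Put $u_n=\langle U_n\rangle$ and $u=\sum u_n$. Since $P_n\tau_qP_n$ is a contraction,
\be
u_n\ge\gamma^2\int_{{\rm shell}\ n}d^3q\;w(q)\sum_a\|\rho_n^a(q)\Psi\|^2\ge0 .
\label{pos}
\ee

The first step is to show that $U$ dominates the other interactions. The operators $\rho_n$ are uniformly bounded on states with at most $M$ gluons. The expectation of a piece of ${\cal R}$ is at most $C(\nu_{n_1}\nu_{n_2})^{1/2}$ times its size, where $n_1$ and $n_2$ are the levels of an incoming and an outgoing leg. The same holds for the number-conserving terms (\ref{W}), with the levels $n$ and $n'$. The sizes decay exponentially, so all these terms sum to at most $C$.

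Since $|h|^2=\omega w$, the Schwarz inequality and (\ref{pos}) give
\[
|\langle V\rangle|\le C\sum_n(\nu_nu_n)^{1/2}\le C\sqrt u .
\]

For a term (\ref{W}) that creates two gluons, apply the Schwarz inequality and integrate (\ref{Bpoint}) at fixed $q=k+k'$. Its expectation is at most
\[
Ce^{-(n'-n)/2}\,\nu_n^{1/2}\Bigl(s_n^{-2}\int d^3q\sum_a\|\rho^a_n(q)\Psi\|^2\Bigr)^{1/2}.
\]
The terms with $n=1$ sum to at most $C$. For $n\ge2$, the momentum $q$ lies in shell $n$ or $n-1$ and has $\omega(q)\le2\ell$, so $s_n^{-2}\le Cw(q)$. Moreover $\rho_n(q)-\rho_{n-1}(q)$ acts only on partons of level $n-1$ or $n-2$. The quantity in parentheses is therefore at most $C(u_n+u_{n-1}+\nu_{n-1}+\nu_{n-2})$. Summing, and using $\langle H_0\rangle\ge E_0$, we find
\be
\langle H\rangle-E_0\ge u-C\sqrt u-C .
\label{step1}
\ee

The second step is to show that the gluons cannot screen $U$. Define
\[
\kappa D_n(x)=\gamma^2\int_{{\rm shell}\ n}d^3q\;w(q)\cos q\cdot x .
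\]
This function is positive definite, with $D_n(0)=1$. In the variables $q^+/s_n$ and $q_\perp/\sqrt{s_n}$, the weight is a fixed, rapidly decreasing function of bounded variation. Hence
\be
|1-D_n(x)|\le C(s_n\|x\|)^{1/2},\qquad |D_n(x)|\le C(s_n\|x\|)^{-1/2}.
\label{D}
\ee

Since $U$ conserves particle number, we may work in one Fock sector with labeled partons. Let $\Psi_{n,S}$ be the component of $\Psi$ in which the partons of level less than $n$ are exactly those in the set $S$. In position space,
\be
u_n=\kappa\sum_S\Bigl\langle\Psi_{n,S}\Bigm|\sum_{i,i'\in S}T_i\cdot T_{i'}\,D_n(x_i-x_{i'})\Bigm|\Psi_{n,S}\Bigr\rangle .
\label{unS}
\ee
Put $\beta_n(x)=\min\{s_n\|x\|,(s_n\|x\|)^{-1}\}^{1/2}$. Let $\theta_n$ equal 1 if two sources are within distance $1/s_n$ of each other, and 0 otherwise. We claim the following inequality of color matrices:
\be
\sum_{i,i'\in S}T_i\cdot T_{i'}\,D_n(x_i-x_{i'})\ge rC_F(1-\theta_n)-C\sum_{i<i'}\beta_n(x_i-x_{i'}).
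\label{cluster}
\ee

The left side is nonnegative. For large $C$ we may therefore assume that $\theta_n=0$ and that every $\beta_n$ is at most $1/3$. Each $s_n\|x_i-x_{i'}\|$ is then either at most $1/9$ or at least 9. The first alternative is transitive, so it divides $S$ into clusters, and different sources lie in different clusters. By (\ref{D}), the left side of (\ref{cluster}) is the sum of the Casimir operators of the clusters, up to an error $C\sum\beta_n$. A cluster made of one source and any number of gluons has nonzero triality, so its Casimir operator is at least $C_F$. This proves (\ref{cluster}).

We sum (\ref{cluster}) over $1\le n\le\ln(s_0R/4)$. For these $n$, $\theta_n=1$ requires a relative position of two sources to differ from $X_j-X_{j'}$ by at least $R/4$. This has probability at most $C/R$, so the terms $\theta_n$ contribute at most $C$ in all.

For the terms $\beta_n$ we use $\sum_n\beta_n(x)\le C$. Some care is needed because $\Psi_{n,S}$ depends on $n$. Divide the range of $n$ into blocks ${\cal B}$ of length $\lceil\sqrt L\rceil$, the last possibly shorter. If $n_0$ is the first element of ${\cal B}$ and $n\in{\cal B}$, then $\|\Psi_{n,S}-\Psi_{n_0,S}\|^2\le\sum_{m\in{\cal B}}\nu_m$. Since $0\le\beta_n\le1$,
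\[
\sum_{n\in{\cal B}}\langle\Psi_{n,S}|\beta_n|\Psi_{n,S}\rangle
\le2\sum_{n\in{\cal B}}\langle\Psi_{n_0,S}|\beta_n|\Psi_{n_0,S}\rangle+2|{\cal B}|\sum_{m\in{\cal B}}\nu_m .
\]
The first term on the right is at most $C$. The sum over blocks is thus at most $C\sqrt L$. The remaining $u_n$ are nonnegative, so
\[
u\ge r\kappa C_FL-C\sqrt L .
\]
The right side of (\ref{step1}) is bounded below, and it increases with $u$ for large $u$. The lower bound of Theorem 1 follows. $\Box$

\sect{5. Cancellation with an Unlimited Number of Gluons}

The potential receives a contribution $\kappa C_F$ from each source in each of about $L$ shells. A gluon emitted into one of these shells lies within a distance of order $1/s_n$ of its source, which is less than $R$. The source and gluon together carry the same color as the source did alone, so softer shells cannot tell that the emission has occurred. We now turn this observation into a trial state.

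In shell $n$, let $\phi_n=Z^{-1/2}h/\omega$ for $e^{-\ell}<\omega\le\ell$, and let $\phi_n=0$ elsewhere. With
\[
Z=\pi\int_{e^{-\ell}}^\ell f^2\,{d\omega\over\omega},\qquad
I=\pi\int_{e^{-\ell}}^\ell f^2\,d\omega ,
\]
the function $\phi_n$ is normalized, and
\be
\bar\omega\equiv\langle\phi_n,\omega\phi_n\rangle=I/Z,\qquad
\bar h\equiv\langle\phi_n,h\rangle=I/\sqrt Z .
\label{bars}
\ee

We use two elementary facts about a bounded function $F$ with total variation ${\rm TV}(F)$. A translation by $q$ changes it by at most $(2\|F\|_\infty{\rm TV}(F)|q|)^{1/2}$ in $L^2$. Its Fourier transform at $x$ is at most ${\rm TV}(F)/|x|$. In the rescaled variables of Section 4, the functions $\phi_n$, $|\phi_n|^2$ and $\omega|\phi_n|^2$ have suprema and total variations at most $e^{C\ell}$. It follows that
\[
\|\tau_q\phi_n-\phi_n\|\le e^{C\ell}(\|q\|/s_n)^{1/4}.
\]
It also follows that the matrix elements of 1 and of $\omega$ between functions $\phi_ne^{ik\cdot X_j}$ with different $j$ are at most $e^{C\ell}(s_nR)^{-1/2}$.

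Set $N=\max\{0,\lfloor L-C_1\ell\rfloor\}$, with $C_1$ a sufficiently large constant. For $1\le n\le N$, the Gram matrix of the $r$ functions $\phi_ne^{ik\cdot X_j}$ is within $\frac12e^{-(N-n)/2}$ of the identity. Applying its inverse square root gives orthonormal modes $e_{jn}$. Since $h=\sqrt Z\,\omega\phi_n$ on their support,
\begin{align}
\langle e_{j'n},\omega e_{jn}\rangle&=\bar\omega\,\delta_{jj'}+O(e^{-(N-n)/2}),\nonumber\\
\langle e_{j'n},he^{ik\cdot X_j}\rangle&=\bar h\,\delta_{jj'}+O(e^{-(N-n)/2}).
\label{overlap}
\end{align}

The admixture of another center $j'$ in $e_{jn}$ is at most $e^{C\ell}(s_nR)^{-1/2}$, while $|e^{iq\cdot X_j}-e^{iq\cdot X_{j'}}|\le C(\|q\|R)^{1/2}$. In the product $R$ cancels. Hence
\be
\|\tau_qe_{jn}-e^{iq\cdot X_j}e_{jn}\|
\le\min\bigl\{2,\,e^{C\ell}(\|q\|/s_n)^{1/4}\bigr\}
\le C(\|q\|/s_n)^{1/(4\ell)},
\label{local}
\ee
where we used $\min\{2,t\}\le2t^{1/\ell}$. The source packets obey the same bound with $n=0$.

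Write $\mu=(j,n)$, and let $A^{a\dagger}_\mu$ create a gluon of color $a$ in the mode $e_{jn}$. Let $Q_{jn}^a$ be the total color of source $j$ and of the modes $(j,m)$ with $m<n$. Choose numbers $0\le\nu_\mu\le1$ and an admissible state $\Psi_0$ without gluons. Our trial state is
\be
\Psi=\prod_\mu{\cal S}_\mu\,\Psi_0,\qquad
{\cal S}_\mu=\sqrt{1-\nu_\mu}-\sqrt{\nu_\mu/C_F}\;A_\mu^{a\dagger}Q_\mu^a ,
\label{trial}
\ee
where the factors with smaller $n$ act first.

\vskip.1in\noindent
{\bf Proposition 2.} {\it The state $\Psi$ is admissible, and}
\begin{align}
\langle H\rangle={}&E_0+r\kappa C_FL
+\sum_\mu\Bigl[\bar\omega\nu_\mu-2\gamma\bar h\sqrt{C_F\nu_\mu(1-\nu_\mu)}\Bigr]+O({\cal D}),\label{energy}\\
{\cal D}={}&\gamma^2+\max_\mu\nu_\mu+\sum_\mu\bigl(\gamma^2\nu_\mu+\gamma\nu_\mu^{3/2}\bigr).\nonumber
\end{align}

\noindent
{\it Proof.} The operator ${\cal S}_{jn}$ is a color scalar. It commutes with $Q^a_{jn'}$ for $n'>n$, and with $Q_{jn'}^2$ for every $n'$. It is an isometry on states in which the mode $(j,n)$ is empty and $Q_{jn}^2=C_F$. By induction, $\Psi$ is normalized, has the same total color as $\Psi_0$, and satisfies
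\be
Q_{jn}^2\Psi=C_F\Psi\qquad\hbox{for all $j$ and $n$.}
\label{casimir}
\ee
The occupation numbers are independent, take the values 0 and 1, and have means $\nu_\mu$. The scalar $Q_\mu\cdot(A_\mu+A_\mu^\dagger)$ commutes with all later factors in (\ref{trial}) and preserves the spaces on which they are isometric. Its expectation can therefore be computed just after ${\cal S}_\mu$ acts:
\be
\langle Q_\mu\cdot(A_\mu+A_\mu^\dagger)\rangle=-2\sqrt{C_F\nu_\mu(1-\nu_\mu)} .
\label{emit}
\ee

To evaluate a normal-ordered operator in $\Psi$ we may project every leg on the modes, of which there are $r$ per level. The Schwarz inequality then gives a counting rule: each gluon operator $A_\mu$ or $A_\mu^\dagger$ contributes at most a factor $\sqrt{\nu_\mu}$. An additional charge $Q_{jn}$ at either end of a monomial contributes at most $\sqrt{C_F}$, because it commutes with the occupation numbers and obeys (\ref{casimir}).

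Suppose now that the coefficients of a family of monomials decay at least as $e^{-c\,\delta n/\ell}$ with the spread. Summing over all levels but one costs only a power of $\ell$. By the arithmetic-geometric mean inequality, we obtain the following totals.
\begin{itemize}
\item Terms of order $\gamma^2$ with at least two gluon operators give $O(\gamma^2\sum\nu_\mu)$.
\item Terms of order $\gamma$ with three gluon operators give $O(\gamma\sum\nu_\mu^{3/2})$.
\item Terms of order $\gamma^2$ with source legs only give $O(\gamma^2)$.
\item Terms of order $\gamma$ with a source line and one gluon give $O(\gamma\max\sqrt{\nu_\mu})$.
\end{itemize}
Each of these is $O({\cal D})$. In particular $\langle{\cal R}\rangle=O({\cal D})$.

After projection on the modes,
\be
\rho_n^a(q)=\sum_je^{iq\cdot X_j}Q_{jn}^a+\delta\rho_n^a(q).
\label{rho}
\ee
Apply (\ref{local}) to the harder of two modes of levels $m\le m'<n$. The matrix element of $\delta\rho_n$ between them is at most
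\[
C(\|q\|/s_n)^{1/(4\ell)}\,e^{-(n-m)/(4\ell)} .
\]
In $V$ and $W$ we have $\|q\|\lesssim s_n$, and in $U_n$ the first factor is absorbed by the Gaussian in $w$. So every term of $U$, $V$ or $W$ that contains $\delta\rho$ has the decay just considered, if we count $n$ among its levels and keep any $Q_{jn}$ as a single factor. (Undoing the normal ordering between $Q$ and $\delta\rho$ produces a one-body term with the same decay.) These terms sum to $O({\cal D})$. The rest of $W$ consists of one charge and two gluon operators, with coefficient $O(\gamma^2e^{-(n'-n)/2})$, so it too is $O({\cal D})$.

By (\ref{overlap}) and (\ref{emit}), $H_0$ and the rest of $V$ give $E_0$ and the sum in (\ref{energy}). The errors in (\ref{overlap}) are summable in $n$, and contribute $O(\max\nu_\mu+\gamma\max\sqrt{\nu_\mu})$.

The rest of $U$ is
\[
\kappa\sum_n\sum_{j,j'}Q_{jn}\cdot Q_{j'n}\,D_n(X_j-X_{j'}).
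\]
By (\ref{D}) and (\ref{casimir}), the levels $n\le N$ give $r\kappa C_FN+O(\gamma^2)$. For $n>N$, the sum $\sum_jQ_{jn}$ is the total color. In a singlet we may thus replace $D_n$ by $D_n-1$, which is at most $C\min\{1,(s_nR)^{1/2}\}$ in modulus. These bounds sum to at most $C\ell$. For $r=1$ there are at most $C\ell$ levels with $n>N$ altogether. Since $L-N\le C\ell$, Eq.~(\ref{energy}) follows. $\Box$

\vskip.1in
Setting all $\nu_\mu=0$ gives the potential without gluons and completes the proof of Theorem 1.

Next take $\ell=2$, and let one $\nu_\mu$ equal 1 and the others vanish. For $r=2$ this is a $q\bar qg$ state of the kind produced by the emission vertex, with a gluon in any chosen shell $n\le N$. Equation (\ref{energy}) gives
\be
\bigl|\langle H\rangle_{q\bar qg}-\langle H\rangle_{q\bar q}\bigr|\le C(1+\alpha),
\label{gap}
\ee
uniformly in $n$, $R$ and $\epsilon$. A gluon mass $m_G$ would add about $m_G^2/s_n$ to this difference, which grows as $e^n$. The second-order interactions produce nothing of the kind, at any coupling.

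\vskip.1in\noindent
{\it Proof of Theorem 2.} Give all $rN$ modes the same occupation $\nu=t^2\gamma^2C_FZ$, with $0<t\le1$ and $\nu\le3/4$. Since $Z\le C\ell$, Eqs.~(\ref{bars}) and (\ref{energy}) give
\be
\langle H\rangle-E_0=r\kappa C_FL+rN\gamma^2C_FI\bigl(t^2-2t\sqrt{1-\nu}\bigr)+O(\gamma^2+N\gamma^4t^2).
\label{final}
\ee

For (a), take $\ell=2$ and $t=c/(1+\alpha)$. For small $c$ we have $\nu\le3/4$, and the terms proportional to $N$ add up to at most $-\frac12rN\gamma^2C_FIt$. The ratio $\gamma^2I/\kappa$ is a positive constant, and $N\ge L-C$. This proves (a).

For (b), take $t=1$ and $\ell=\ln(1/\alpha)$. Then $\nu\le C\alpha\ell\le3/4$ for small $\alpha$, and (\ref{final}) becomes
\[
\langle H\rangle-E_0=rC_FN(\kappa-\gamma^2I)+O(\gamma^2+N\gamma^4).
\]
But
\[
0\le\kappa-\gamma^2I=\pi\gamma^2\Bigl(\int_0^{e^{-\ell}}+\int_\ell^\infty\Bigr)f^2\,d\omega
\le2\pi\gamma^2e^{-\ell}={2\alpha^2\over\pi}.
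\]
This proves (b). $\Box$

\sect{6. Concluding Remarks}

The two theorems fit together simply. The states of Theorem 2 contain a mean number of gluons proportional to $L$, so every fixed truncation eventually excludes them. The limits of large separation and large gluon number do not commute. A calculation with a few soft gluons will find the full logarithm at large distances, but this does not show that the logarithm is a property of the untruncated Hamiltonian. The case $r=1$ carries the same lesson for the divergent energy of a colored state.

For the Hamiltonian (\ref{H}), the complete blocking assumed in Ref.~[5] fails at every coupling. At weak coupling the unblocked gluons cancel all but a fraction $C\alpha\ln^b(1/\alpha)$ of the potential. This conclusion is variational, so it cannot be reversed by admitting harder gluons or quark pairs.

Several limitations should be kept in mind. We have used the Gaussian similarity flow with a cutoff on $k^+$, and have not treated step-function schemes or the gluon-mass regulator of Refs.~[4,8,9]. The lower bound of Theorem 1 covers only the soft gluons (\ref{soft}). At couplings of order one we have proved a strict reduction of the coefficient, but not a nearly complete cancellation. At weak coupling we have not determined whether a logarithm of order $\alpha^2$ remains. The third- and fourth-order terms of the effective Hamiltonian contribute at that order and would have to be included.

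None of this is evidence against confinement in QCD. It shows that the gap represented by a gluon mass ansatz is not supplied by the second-order confining interactions. If such a gap exists, it must come from higher orders, from the growth of the coupling at small $k^+$, or from operators associated with the zero modes.

\sect{References}

\noindent 1. R.J. Perry, hep-th/9407056; hep-th/9411037.

\noindent 2. St.D. G{\l}azek and K.G. Wilson, Phys. Rev. D{\bf 48}, 5863 (1993); {\bf 49}, 4214 (1994).

\noindent 3. W.-M. Zhang, hep-ph/9510428; M. Brisudov\'a, R.J. Perry and K.G. Wilson, Phys. Rev. Lett. {\bf 78}, 1227 (1997).

\noindent 4. K. Serafin, C.M. Gustin and P.J. Love, arXiv:2606.24699.

\noindent 5. K.G. Wilson and D.G. Robertson, hep-th/9411007.

\noindent 6. R.J. Perry, hep-th/9710175.

\noindent 7. S.D. G{\l}azek, M. G\'omez-Rocha, J. More and K. Serafin, Phys. Lett. B{\bf 773}, 172 (2017).

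\noindent 8. K. Serafin, M. G\'omez-Rocha, J. More and S.D. G{\l}azek, arXiv:2310.00365.

\noindent 9. S.D. G{\l}azek, arXiv:2606.29455.

\noindent 10. F. Bloch and A. Nordsieck, Phys. Rev. {\bf 52}, 54 (1937); S. Catani, M. Ciafaloni and G. Marchesini, Nucl. Phys. B{\bf 264}, 588 (1986).

\noindent 11. A. Kovner, M. Lublinsky and U. Wiedemann, arXiv:0705.1713.

\noindent 12. W.-M. Zhang and A. Harindranath, Phys. Rev. D{\bf 48}, 4881 (1993).

\end{document}
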